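\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FO}{\lambda_{FO}}
\newcommand{\SW}{\lambda_{SW}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\wind}{\operatorname{wind}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{conj}{Conjecture}

\title{Dihedral connections and the Furuta--Ohta invariant\\ for admissible homology $S^1\times S^3$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Furuta--Ohta invariant of an admissible homology $S^1\times S^3$ is a quarter of the signed count of its irreducible flat $SU(2)$ connections. It has been conjectured to equal minus the Seiberg--Witten invariant of Mrowka, Ruberman and Saveliev. We disprove the conjecture in this generality. The parity of the count is fixed by the connections with binary dihedral holonomy, and on an Inoue surface it is the wrong parity. For doubles of 2-handlebodies we compute both invariants, and find that their sum is an unbounded function of the Alexander polynomial. The original, narrower conjecture follows for doubles and remains open in general.
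\end{abstract}

\section{Introduction}

Let $X$ be a smooth, closed, oriented 4-manifold with the integral homology of $S^1\times S^3$, and fix a generator of $H^1(X;\Z)$. Write $\widetilde X$ for the infinite cyclic cover and $t$ for its deck transformation. Call $X$ \emph{admissible} if $H^1(X;\C_\alpha)=0$ for every non-trivial $\alpha:\pi_1(X)\to U(1)$. The moduli space $\M^*(X)$ of irreducible anti-self-dual connections on the trivial $SU(2)$ bundle is then compact of expected dimension zero. Its signed count, after perturbation, defines the Furuta--Ohta invariant
\[
\FO(X)=\tfrac14\,\#\M^*(X).
\]
For an integral homology sphere $Y$, the number $\FO(S^1\times Y)$ is Casson's invariant. Mrowka, Ruberman and Saveliev \cite{mrs} defined a Seiberg--Witten counterpart $\SW(X)$, which reduces mod 2 to the Rohlin invariant $\rho(X)$.

\begin{conj}
If $X$ is admissible, then $\FO(X)=-\SW(X)$. In particular $\FO(X)\equiv\rho(X)$ mod 2.
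\end{conj}

\noindent Furuta and Ohta \cite{fo} proposed the congruence, and \cite{mrs} the equality, under the stronger assumption that $\widetilde X$ has the integral homology of $S^3$. Lin, Ruberman and Saveliev \cite{lrs1} extended $\FO$ to admissible manifolds, and the conjecture has since been stated in that generality; see Ma \cite{ma}. We show that it is false in that generality. Define the odd positive integer
\[
d(X)=\big|H_1(\widetilde X;\Z)/(t+1)\big|.
\]

\begin{theorem}\label{thm:cong}
For every admissible $X$ we have
\[
4\FO(X)\equiv \frac{d(X)-1}{2}\mod 2.
\]
\end{theorem}

\begin{corollary}\label{cor:false}
Suppose $X$ is admissible and $d(X)\equiv 3$ mod 4. If the generator of $H^1(X;\Z)$ is dual to a connected hypersurface $Y$ with $H_1(Y;\Z)$ torsion-free, then $\SW(X)$ is an integer and $\FO(X)$ is not. This happens for infinitely many $T^3$ bundles over the circle, one of which is an Inoue surface.
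\end{corollary}

\noindent The method comes from Scaduto and Stoffregen \cite{ss}, who built on Ruberman and Saveliev \cite{rs1}. They let $H^1(Y;\Z_2)$ act on the projectively flat connections over a 3-manifold, and read off the Casson invariant modulo a power of 2 from the orbits with largest stabilizer. Those orbits have finite holonomy, survive equivariant perturbation, and can be counted homologically. In our setting the acting group is $H^1(X;\Z_2)=\Z_2$, the fixed points have binary dihedral holonomy, and there are $(d(X)-1)/2$ of them.

\vspace{.25cm}
\noindent\textbf{Doubles, and the size of the failure.}
Let $\Delta$ be the characteristic polynomial of $t$ on $H_1(\widetilde X;\Q)$. By Milnor's exact sequence, $X$ is admissible exactly when $\Delta$ has no root on the unit circle. In that case set
\[
\kappa(X)=\frac{\Delta'(1)}{\Delta(1)}-\#\{\text{roots of $\Delta$ in the open unit disk}\},
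\]
with roots counted by multiplicity. This integer vanishes if $\Delta$ is constant or symmetric.

We call $X$ a \emph{double} if $X=N\cup_\partial -N$, where $N$ is a 4-dimensional handlebody with one 0-handle, $m+1$ 1-handles, $m$ 2-handles, and $H_1(N;\Z)=\Z$. Surgery on any ribbon 2-knot in $S^4$ gives a double.

\begin{theorem}\label{thm:double}
If $X$ is an admissible double, then
\[
\SW(X)=0,\qquad \FO(X)=\pm\tfrac14\,\kappa(X).
\]
\end{theorem}

\begin{corollary}\label{cor:all}
For every $k\geq1$ there is an admissible $X_k$ with $\SW(X_k)=0$ and $\FO(X_k)=\pm k/4$. Thus $\FO+\SW$ is unbounded. For $X_4$ both invariants are integers, and $\FO\not\equiv\rho$ mod 2. On the other hand, the conjecture holds for every double whose infinite cyclic cover is a rational homology sphere.
\end{corollary}

\noindent The basic unit in the proof of Theorem \ref{thm:double} is the pair of quaternions $(i,j)$, that is, the Klein-four connection on the 2-torus.

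\vspace{.25cm}
\noindent\textbf{Relation to earlier work.}
The results we know of are all positive. Ruberman and Saveliev \cite{rs2} computed $\FO$ for mapping tori of finite order diffeomorphisms of homology spheres and verified the congruence there. Lin, Ruberman and Saveliev \cite{lrs1,lrs2} proved the equality for these manifolds, and for mapping tori of deck transformations of cyclic branched covers of knots that are rational homology spheres. Ma \cite{ma} proved surgery and excision formulas for $\FO$ as further evidence. The mapping tori above all have $\Delta=1$, so they do not see $\kappa$. We know of no earlier counterexample.

Several ingredients are borrowed. The count of dihedral representations is the one familiar for knot groups \cite{klassen}. The comparison of a gauge-theoretic count with a finite-dimensional one is in the spirit of Taubes \cite{taubes}. Wall-crossing at roots of the Alexander polynomial appears in Herald's work \cite{herald}. The induction in Section \ref{sec:count} imitates Casson's crossing changes, and uses a degree computation of Gerstenhaber and Rothaus \cite{gr}.

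\vspace{.25cm}
\noindent\textbf{Discussion.}
We do not settle the conjecture under its original hypothesis, nor when $\widetilde X$ is a rational homology sphere. Our results show that admissibility cannot replace these hypotheses. They suggest asking whether $\FO+\SW=\pm\kappa/4$ for every admissible $X$, which we can prove only for doubles. It may be relevant that the roots of $\Delta$ also govern the index of the de Rham complex on a periodic end \cite{mrs2}.

\vspace{.25cm}
\noindent\textbf{Outline.}
Section \ref{sec:adm} recalls the two invariants. Section \ref{sec:dih} describes the action and its fixed points, and Section \ref{sec:orbits} proves Theorem \ref{thm:cong}. Sections \ref{sec:red}, \ref{sec:count} and \ref{sec:sw} prove Theorem \ref{thm:double}. The corollaries are deduced in Section \ref{sec:ex}. Corollary \ref{cor:false} does not depend on Theorem \ref{thm:double}.

\section{Admissible manifolds}\label{sec:adm}

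Let $G=SU(2)$, viewed as the unit quaternions, let $T=\{e^{i\theta}\}$, and put $\pi=\pi_1(X)$. An anti-self-dual connection on the trivial bundle is flat, and every flat $SU(2)$ bundle over $X$ is trivial. So $\M^*(X)$ is the space of conjugacy classes of irreducible representations $\pi\to G$. The following lemma is known, and explains the definition of admissibility.

\begin{lemma}\label{lem:compact}
If $X$ is admissible, then $\M^*(X)$ is compact.
\end{lemma}

\begin{proof}
The reducible representations factor through $H_1(X;\Z)=\Z$, so they form a copy of $G$ in $\mathrm{Hom}(\pi,G)$. At $\alpha\oplus\alpha^{-1}$ the adjoint representation is $\R\oplus\C_{\alpha^2}$. Its space of 1-cocycles has dimension 3. This is clear if $\alpha^2=1$, and follows from admissibility otherwise. By the implicit function theorem, the reducibles are open in $\mathrm{Hom}(\pi,G)$.
\end{proof}

Let $\mathcal B^*$ be the Hilbert manifold of irreducible connections modulo gauge. Then $\M^*(X)$ is the zero set of the index zero Fredholm section $[A]\mapsto F_A^+$. The section is proper on a closed neighborhood $\mathcal U$ of this compact set. The number $\#\M^*(X)$ counts the zeros in $\mathcal U$ of a small non-degenerate perturbation. Signs come from Donaldson's orientation \cite{don} of the determinant line of $D_A=d_A^*+d_A^+$. Interpolating linearly between perturbations shows that the count does not depend on the one chosen. In particular, we may use finite rank perturbations.

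To define $\SW$, choose a connected hypersurface $Y\subset X$ dual to the generator of $H^1(X;\Z)$, and a compact spin 4-manifold $Z$ with spin boundary $Y$. Let $Z_+$ be the union of $Z$ with the positive half of $\widetilde X$. For a regular pair $(g,\beta)$ of metric and perturbation,
\begin{equation}\label{eq:sw}
\SW(X)=\#\M_{SW}(X,g,\beta)-w(X,g,\beta),\qquad w=\operatorname{ind}_\C D^+(Z_+,g,\beta)+\tfrac18\sign(Z).
\end{equation}
It is proved in \cite{mrs} that $w$ is independent of $Y$ and $Z$, that $\SW$ is independent of $(g,\beta)$, and that $\SW\equiv\rho$ mod 2. From (\ref{eq:sw}) we see that
\begin{equation}\label{eq:int}
\SW(X)+\tfrac18\sign(Z)\in\Z.
\end{equation}

\section{Stabilizers and dihedral connections}\label{sec:dih}

Let $\chi:\pi\to\{\pm1\}$ be the non-trivial element of $H^1(X;\Z_2)$. Tensoring with the flat line bundle $\chi$ defines an involution $\tau$ of $\mathcal B^*$. It does not change adjoint connections, so the section $F_A^+$ is equivariant.

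\begin{lemma}\label{lem:fixed}
The involution $\tau$ has exactly $(d(X)-1)/2$ fixed points in $\M^*(X)$.
\end{lemma}

\begin{proof}
Suppose $\varrho$ is irreducible and $u\varrho u^{-1}=\chi\varrho$. Then $u^2$ is central and $u$ is not, so after conjugation $u=i$. Hence $\varrho$ maps $\ker\chi$ into $T$ and its complement into $Tj$.

Write $\pi=\pi'\rtimes\langle t\rangle$, where $\pi'$ is the commutator subgroup. Conjugating by $T$, we arrange that $\varrho(t)=j$. The restriction of $\varrho$ to $\pi'$ is then a character $\phi$ with $\phi(txt^{-1})=\phi(x)^{-1}$, that is, a character of $H_1(\widetilde X;\Z)/(t+1)$. Conversely, every such character defines a representation with $i\varrho i^{-1}=\chi\varrho$.

The group $H_1(\widetilde X;\Z)/(t+1)$ is finitely generated. It vanishes mod 2, because $H_1(\widetilde X;\Z)/(t-1)=0$. So it is finite of odd order. It follows that $\varrho$ is irreducible exactly when $\phi\neq1$. Two characters give conjugate representations exactly when they are equal or inverse.
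\end{proof}

We call these fixed points \emph{dihedral connections}.

\begin{lemma}\label{lem:unmoved}
At a dihedral connection, the linearization of $F^+$ restricts to an isomorphism between the $\tau$-invariant subspaces.
\end{lemma}

\begin{proof}
The involution acts on the Coulomb slice and on $\Omega^+(\ad)$ through conjugation by $i$. The invariant part of $\su$ is $\R i$, on which $\pi$ acts by $\chi$. So the invariant part of the deformation complex is
\[
\Omega^0(X;\R_\chi)\to\Omega^1(X;\R_\chi)\to\Omega^+(X;\R_\chi).
\]
Its index is zero, since $X$ has Euler characteristic and signature zero. Its $H^0$ vanishes because $\chi\neq1$, and its $H^1$ vanishes by admissibility. Hence it is acyclic.
\end{proof}

\section{Counting orbits}\label{sec:orbits}

If $\M^*(X)$ is non-degenerate, Theorem \ref{thm:cong} follows at once from Lemma \ref{lem:fixed}: each free orbit contributes an even number to $\#\M^*(X)$, and each dihedral connection contributes $\pm1$. In general we need an equivariant perturbation.

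\begin{proof}[Proof of Theorem \ref{thm:cong}]
Take $\mathcal U$ to be $\tau$-invariant. In an equivariant chart centered at a dihedral connection, the linearization splits as $L_+\oplus L_-$ according to the eigenvalues of $\tau$. By Lemma \ref{lem:unmoved}, $L_+$ is invertible, so $L_-$ has index zero.

Let $P$ be the projection onto $\ker L_-$, followed by an isomorphism onto a complement of the image of $L_-$ in the anti-invariant subspace. Add a small multiple of $P$ to the section, cut off by an invariant bump function. This perturbation is equivariant and vanishes on the fixed set of $\tau$. It therefore leaves the fixed zeros unchanged, and it makes the chosen one non-degenerate. Do this at every dihedral connection.

The remaining zeros form a compact set on which $\tau$ acts freely. Apply the Sard--Smale theorem on the quotient of the free part to make them non-degenerate by a further equivariant perturbation, supported away from the fixed set. They then occur in pairs. So $\#\M^*(X)$ is congruent mod 2 to the number of dihedral connections.
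\end{proof}

\section{A finite-dimensional model for doubles}\label{sec:red}

Let $X$ be the double of $N$, and assume that it is admissible. The inclusion $N\subset X$ is an isomorphism on fundamental groups. After handle slides, the handles give a presentation
\[
\pi=\langle t,a_1,\dots,a_m\mid r_1,\dots,r_m\rangle
\]
in which $r_j\equiv a_j$ modulo the commutator subgroup of the free group. Let $K\subset N$ be the corresponding 2-complex.

Put $R=G^{m+1}$, and let $R^*\subset R$ be the set of tuples whose entries do not all commute. The relators define a conjugation-equivariant map $r:R\to G^m$. The quotient $R^*/G$ is an oriented $3m$-manifold. Near $r^{-1}(1)$, the map $\log r$ is a section of the oriented bundle over $R^*/G$ with fiber $\su^m$. Its zero set is $\M^*(X)$, which is compact. Let $c(r)$ be the signed count of the zeros of a small perturbation.

\begin{prop}\label{prop:model}
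$\#\M^*(X)=\pm c(r)$.
\end{prop}

\begin{proof}
Let $\iota$ be the reflection of $X$ exchanging the two copies of $N$, and use an $\iota$-invariant metric. Decompose
\[
X=X^\circ\cup U_1\cup\dots\cup U_m,
\]
where $U_j=D^2\times S^2$ is the double of the $j$th 2-handle. The quotient $X^\circ/\iota$ is the union $N_1$ of the 0-handle and the 1-handles, and $\pi_1(X^\circ)$ is free on $t,a_1,\dots,a_m$.

Since $\iota$ reverses orientation, $\omega\mapsto\omega^+$ is an isomorphism from invariant 2-forms to self-dual 2-forms. For a flat connection pulled back from $N$, it gives
\begin{equation}\label{eq:hplus}
H^2(N;\ad)=H^2(X;\ad)^\iota\cong H^+(X;\ad).
\end{equation}

\emph{Step 1: the equations.} Let $\omega_j$ be the 2-form on $U_j$ pulled back from a bump form of integral 1 in the interior of $D^2$. Let $V_j(A)$ be the span of the three lowest eigenvectors of the Neumann Laplacian $\nabla_A^*\nabla_A$ on $\Omega^0(U_j;\ad)$. For flat $A$ this is the space of parallel sections. So near $\M^*(X)$ the spaces
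\[
E_A=\bigoplus_j V_j(A)\,\omega_j^+\subset\Omega^+(X;\ad)
\]
form a smooth bundle $E$ of rank $3m$. Evaluation at a point of each $\partial U_j$, followed by parallel transport to the base point, identifies $E_A$ with $\su^m$. We include a minus sign in this identification.

For flat $A$, the classes of the forms $V_j(A)\omega_j$ span $H^2(N,N_1;\ad)$, which surjects onto $H^2(N;\ad)$. By (\ref{eq:hplus}), $E_A$ surjects onto the cokernel of $d_A^+$. Hence, near $\M^*(X)$,
\[
\mathcal T=\{[A]:F_A^+\in E_A\}
\]
is a smooth manifold of dimension $3m$. The number $\#\M^*(X)$ is the count of zeros of the section $F^+$ of $E|_{\mathcal T}$, with signs induced by the determinant line.

Let $x\in R^*$ be near $r^{-1}(1)$, and put $\xi_j=\log r_j(x)$. Take the flat connection on $X^\circ$ with holonomy $x$. Extend it over $U_j$ as the abelian connection $d-\xi_j\eta_j$, where $\eta_j$ is pulled back from $D^2$, satisfies $d\eta_j=\omega_j$, and is the normalized angular form near the boundary. The result $A(x)$ has curvature $-\sum\xi_j\omega_j$, and each $\xi_j$ is parallel on $U_j$. So $[A(x)]\in\mathcal T$.

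The smooth map $[x]\mapsto[A(x)]$ has a smooth left inverse, given by holonomy in $X^\circ$. Since its source and target have the same dimension, it is a diffeomorphism between neighborhoods of $\M^*(X)$. It carries $\log r$ to $F^+$. It remains to compare signs.

\emph{Step 2: the signs.} For an $\iota$-invariant connection $A$ on the trivial bundle, let $C_A$ be the sequence of invariant $\ad$-valued forms on $X$ with the maps $d_A$. Complete the $p$-forms in $L^2_{l-p}$ for some large $l$. Then $d_A^2$ is compact, and the sequence is exact modulo compact operators.

Any such sequence has a determinant line, that of the Fredholm operator $d+d^*$ from odd to even degrees; cf.\ \cite{segal}. This line varies continuously in families, and for a complex it is the determinant of the cohomology. A short exact sequence identifies the middle line with the product of the outer two, continuously in families: choose a splitting and scale the off-diagonal term to zero. For complexes, this is the identification given by the long exact sequence.

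The Hodge star takes anti-invariant 0-forms and 1-forms to invariant 4-forms and 3-forms. Together with $\omega\mapsto\omega^+$, it identifies $D_A$ with $d_A+d_A^*$ on invariant forms of odd degree, up to signs on the summands. Thus $\det D_A\cong\det C_A$, continuously in $A$. At an irreducible flat connection this is the identity on $H^1$ and (\ref{eq:hplus}) on $H^2$.

When $A$ is flat, minus integration over the cells of $K$ is a quasi-isomorphism from $C_A$ to the cellular complex
\[
\su\longrightarrow\su^{m+1}\xrightarrow{\ dr\ }\su^m .
\]
The orientation of $\su$ thereby orients $\det C_A$. Call this the \emph{cellular orientation}. In degree one the quasi-isomorphism is the derivative of holonomy, and in degree two it is our identification of $E_A$ with $\su^m$. So $c(r)$ is the count of Step 1 taken with the cellular orientation, up to a sign depending only on $m$.

Let $\mathcal A_0$ be the affine space of invariant connections that equal the product connection on every $U_j$. Every flat connection is gauge equivalent to one in $\mathcal A_0$, because $G$ is connected and the 2-handles are contractible. It suffices to extend the cellular orientation continuously over $\mathcal A_0$. Indeed, $\mathcal A_0$ is connected, so the extension agrees with Donaldson's orientation up to one overall sign.

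For $A\in\mathcal A_0$, restriction to $X^\circ$ gives an exact sequence
\[
0\to C'\to C_A\to C^\circ_A\to0 .
\]
Here $C'$ consists of the invariant forms supported in $\bigcup U_j$. It is a complex independent of $A$, with cohomology $\su^m$ in degree two, so its determinant line is oriented. The sequence $C^\circ_A$ makes sense for every invariant connection on $X^\circ$. For flat ones, it computes $H^*(N_1;\ad)$ and has a continuous cellular orientation.

The invariant flat connections on $X^\circ$ form a connected set. Indeed, they fiber over $R$ by holonomy, and the based gauge group of $N_1$ is connected because $G$ is simply connected. So this orientation of $\det C^\circ_A$ extends continuously over the affine space of all invariant connections on $X^\circ$. Its product with the orientation of $\det C'$ is a continuous orientation over $\mathcal A_0$. At flat connections it is the cellular orientation, since integration respects the exact sequence.
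\end{proof}

\section{Evaluating the count}\label{sec:count}

Let $P(z)$ be the matrix of Fox derivatives $\partial r_j/\partial a_k$, evaluated at $t=z$ and $a_1=\dots=a_m=1$. Set $\delta=\det P$. Then $P(1)=I$, and $P$ presents $H_1(\widetilde X;\Z)$. So $\delta$ equals $\Delta$ up to a unit of $\Q[z^{\pm1}]$, with a suitable convention for $t$. By the argument principle,
\begin{equation}\label{eq:kappa}
\kappa(X)=\delta'(1)-\wind(\delta),
\end{equation}
where $\wind$ is the winding number along the unit circle. The other convention for $t$ only changes the sign of $\kappa$.

\begin{prop}\label{prop:count}
$c(r)=\pm\big(\delta'(1)-\wind(\delta)\big)$.
\end{prop}

We deform $r$ within a larger class of maps. Write points of $R$ as $(t,a)$ with $a\in G^m$. Let $\mathcal F$ be the set of smooth equivariant maps $F:R\to G^m$ such that $F(t,a)=a$ on $R\smallsetminus R^*$. The zeros of $F$ outside $R^*$ are then exactly the points of $R_0=\{a=1\}$.

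At $(e^{i\theta},1)$, the derivative of $F$ in $a$ is a $T$-equivariant endomorphism of $\su^m=(\R i)^m\oplus\C^m$. It is the identity on the first summand and a complex matrix $L_F(\theta)$ on the second. For $\theta=0,\pi$ we have $L_F(\theta)=I$, since commuting tuples span the tangent space there. So $\det L_F$ is a loop on $[0,\pi]$.

Call $F$ \emph{regular} if this loop avoids zero, and write $\wind(F)$ for its winding number. The zeros of a regular $F$ in $R^*$ form a compact set, so $c(F)$ is defined. For a word map we have $L_r(\theta)=P(e^{2i\theta})$, and hence $\wind(r)=\wind(\delta)$.

\begin{lemma}\label{lem:wall}
There is a sign $\epsilon$, depending only on $m$, such that $c-\epsilon\wind$ takes the same value on any two regular maps $F_0,F_1$ joined by a smooth path $F_s$ in $\mathcal F$.
\end{lemma}

\begin{proof}
Blow up $R$ along $R_0$, replacing $R_0$ by its normal sphere bundle. Near $R_0$, rescale the section to $|a|^{-1}\log F_s$. This extends smoothly to the boundary, where it is the normal derivative of $F_s$.

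Up to conjugation, a zero on the boundary is a triple $(s,\theta,v)$ with $0<s<1$, $0<\theta<\pi$, and $v\in\C^m$ a unit vector satisfying $L_{F_s}(\theta)v=0$. Such a point has trivial stabilizer in $SO(3)$. So the zero set of the family is compact and lies in the free part of the blow-up.

After perturbation, its quotient is an oriented 1-manifold. Therefore $c(F_1)-c(F_0)$ is, up to a sign depending only on $m$, the signed count of triples
\[
(s,\theta,[v])\in[0,1]\times[0,\pi]\times\C\mathbb P^{m-1}\quad\text{with}\quad L_{F_s}(\theta)v=0 .
\]
For a generic family of matrices these are the simple zeros of $\det L_{F_s}(\theta)$, counted with their local degrees. Their total is the winding number around the boundary of the rectangle, namely $\pm(\wind(F_1)-\wind(F_0))$.
\end{proof}

Any $F\in\mathcal F$, regular or not, is homotopic in $\mathcal F$ to a map $F^\flat$ that equals $a$ near $R_0$. To see this, interpolate between $\log F$ and $\log a$ using an invariant cutoff function. By Lemma \ref{lem:wall}, the number $\tilde c(F)=c(F^\flat)$ is well defined, and
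\begin{equation}\label{eq:tilde}
c(F)=\tilde c(F)+\epsilon\wind(F)\qquad\text{for regular }F.
\end{equation}

\begin{lemma}\label{lem:klein}
There is a sign $\epsilon'$, depending only on $m$, with the following property. Let $r$ be any tuple of words with $r_j\equiv a_j$ modulo commutators. Let $h$ be a conjugate of $[x,y]$, where $x$ precedes $y$ in the list $t,a_1,\dots,a_m$. Let $r'$ be obtained from $r$ by replacing $r_j$ with $r_jh$. Then
\[
\tilde c(r')-\tilde c(r)=\begin{cases}\epsilon' & \text{if }(x,y)=(t,a_j),\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Permuting the $a_j$ and the $r_j$ in the same way preserves $\tilde c$, so assume $j=1$.

Let $S=h^{-1}(-1)\subset R$. Two unit quaternions have commutator $-1$ exactly when they are imaginary and orthogonal. Such pairs form one free $SO(3)$-orbit, that of $(i,j)$, and $-1$ is a regular value of the commutator map. Hence $S\subset R^*$ is cut out transversally. Setting $(x,y)=(i,j)$ identifies $S/G$ with $G^{m-1}$, whose coordinates are the other generators. The co-orientation of $S$ does not depend on the conjugating word in $h$, since conjugation preserves the orientation of $\su$.

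Choose $F=r^\flat=(F_1,\dots,F_m)$ equal to $r$ near $S$. In the same way, cut off $h$ to a map $h^\flat$ that equals 1 near $R_0$ and equals $h$ outside a small neighborhood of $R_0$. Then
\[
\tilde c(r')=c(F_1h^\flat,F_2,\dots,F_m).
\]
Perturb $F$ equivariantly near $S$ so that $F_2=\dots=F_m=1$ has finitely many solutions in $S/G$, all transverse, and so that $F_1\neq\pm1$ at each of them.

Away from $S$ we have the homotopy
\[
\big(F_1\exp(s\log h^\flat),\,F_2,\dots,F_m\big),\qquad 0\leq s\leq1,
\]
which is constant near $R_0$. It extends to the blow-up of $R$ along $S$. On the boundary $S\times S^2$, its first entry is $F_1\exp(s\pi\xi)$ with $\xi\in S^2\subset\su$.

The map $(s,\xi)\mapsto\exp(s\pi\xi)$ is a diffeomorphism from $(0,1)\times S^2$ to $G\smallsetminus\{\pm1\}$. So each solution of $F_2=\dots=F_m=1$ in $S/G$ gives exactly one boundary zero. It follows that $\tilde c(r')-\tilde c(r)$ is the degree of
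\[
(r_2,\dots,r_m):G^{m-1}\to G^{m-1},
\]
times a sign depending only on $m$, $x$ and $y$.

To compute this degree, move the constants $i$ and $j$ to 1. The resulting word map acts on $H^3(G^{m-1})$ by its matrix of exponent sums. Since $H^*(G^{m-1})$ is an exterior algebra on $H^3$, the degree is the determinant of this matrix \cite{gr}. If $(x,y)=(t,a_1)$, the matrix is the identity. Otherwise one of $x,y$ is some $a_k$ with $k\geq2$, and the row belonging to $r_k$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Since $P(1)=I$, we have $\delta'(1)=\operatorname{tr}P'(1)$. The move in Lemma \ref{lem:klein} adds $z^n(z-1)$ to the entry $P_{jj}$, for some $n$, when $(x,y)=(t,a_j)$. In all other cases it leaves the diagonal of $P$ unchanged. So $\tilde c(r)-\epsilon'\delta'(1)$ is invariant under these moves.

Every tuple $r$ is reached from $(a_1,\dots,a_m)$ by such moves and their inverses, and for that tuple both terms vanish. Thus $\tilde c(r)=\epsilon'\delta'(1)$. By (\ref{eq:tilde}),
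\[
c(r)=\epsilon'\delta'(1)+\epsilon\wind(\delta).
\]
Finally, take $r=(ta_1t^{-1},a_2,\dots,a_m)$. It has no zeros in $R^*$, and $\delta=z$. Hence $\epsilon=-\epsilon'$.
\end{proof}

\section{Vanishing of the Seiberg--Witten invariant}\label{sec:sw}

\begin{proof}[Proof of Theorem \ref{thm:double}]
The formula for $\FO$ follows from Propositions \ref{prop:model} and \ref{prop:count} and equation (\ref{eq:kappa}).

The double $X=\partial(N\times[-1,1])$ is obtained from $S^4$ by surgeries on 0-spheres and 1-spheres in the equator, equivariantly for the reflection. Equivariant surgery in codimension at least 3 preserves the existence of an invariant metric of positive scalar curvature; this is the equivariant form of the Gromov--Lawson theorem, see \cite{hanke}. So $X$ has such a metric $g$ that is $\iota$-invariant.

By the Weitzenb\"ock formula, the blown-up Seiberg--Witten equations of \cite{mrs} have no solutions for $(g,0)$. The pair is therefore regular, and $\SW(X)=-w(X,g,0)$.

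Now reverse the orientation of $X$, keeping the generator of $H^1(X;\Z)$. This replaces $Z$ by $-Z$ and $D^+$ by its adjoint, so $w(-X,g,0)=-w(X,g,0)$. But $\iota$ is an orientation-preserving isometry from $X$ to $-X$. It preserves the generator, and it preserves the spin structures, which come from $N$. So $w(-X,g,0)=w(X,g,0)$, and both vanish.
\end{proof}

\section{Examples and consequences}\label{sec:ex}

\noindent\textbf{Torus bundles.}

\begin{proof}[Proof of Corollary \ref{cor:false}]
The spin manifold $Y$ bounds a spin 4-manifold $Z$ built from one 0-handle and some 2-handles. The intersection form of $Z$ is even, with cokernel $H_1(Y;\Z)$. As this group is torsion-free, the form is unimodular modulo its radical, and so $8$ divides $\sign(Z)$. By (\ref{eq:int}), $\SW(X)$ is an integer. By Theorem \ref{thm:cong}, $4\FO(X)$ is odd.

For the examples, let $n$ be odd and positive. Let $B\in SL(3,\Z)$ be the companion matrix of
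\[
p(z)=z^3-nz^2+(n-1)z-1,
\]
one of the matrices used by Cappell and Shaneson \cite{cs}. Let $X$ be the mapping torus of $B$ acting on $T^3$. Since $p(1)=-1$, we have $H_1(X;\Z)=\Z$. As the Euler characteristic is zero, $X$ is a homology $S^1\times S^3$.

The polynomial $p$ does not vanish at $\pm1$. A non-real root on the unit circle would force the third root to be 1. So $X$ is admissible. Finally,
\[
d(X)=|p(-1)|=2n+1\equiv3\mod4,
\]
and we may take $Y=T^3$. For $n=1$, the matrix $B$ has one real eigenvalue, which exceeds 1, and two non-real ones. In this case $X$ is an Inoue surface \cite{inoue}.
\end{proof}

\noindent\textbf{Baumslag--Solitar groups.}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $X_k$ be a double with fundamental group
\[
\langle t,a\mid ta^kt^{-1}=a^{k+1}\rangle .
\]
Up to a unit, $\Delta(z)=kz-(k+1)$. Its root lies outside the closed unit disk, so $X_k$ is admissible and $\kappa(X_k)=-k$. Theorem \ref{thm:double} gives the two invariants. Since $\rho\equiv\SW$ mod 2, we have $\rho(X_4)=0$, while $\FO(X_4)=\pm1$.

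If instead $\widetilde X$ is a rational homology sphere, then $\Delta=1$ and $\kappa=0$. For a double, both invariants then vanish.
\end{proof}

These examples can be compared with a direct calculation. In a representation of $\pi_1(X_k)$ in $G$, if $a^k$ is central or commutes with $t$, then $a=1$. Otherwise $t$ normalizes the maximal torus containing $a$ and inverts it, so $a^{2k+1}=1$. Thus $\M^*(X_k)$ consists of exactly $k=(d(X_k)-1)/2$ points, all dihedral. Theorem \ref{thm:cong} detects the parity of this number, and Theorem \ref{thm:double} says that the signed count is $\pm k$.

\vspace{.25cm}
\noindent\textbf{Orientation reversal.} The reflection $\iota$ identifies $X_k$ with $-X_k$ and preserves the generator of $H^1$. Hence
\[
\FO(-X_k)=\FO(X_k)\neq0 .
\]
So, unlike Casson's invariant, the Furuta--Ohta invariant of an admissible manifold need not change sign with the orientation.

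\end{document}
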